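# Exact Density of States of a Small Superconducting Grain with Broken Time Reversal Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the average density of states of a small superconducting grain exactly, for any ratio of the excitation energy, order parameter, pair-breaking rate and level spacing. We treat grains with no spin-orbit scattering and with strong spin-orbit scattering. From this solution we obtain the tail below the Abrikosov–Gor'kov gap, including its pre-exponential factor, throughout the gapped phase and down to the Fermi level. The tail is a sum of two terms. Without spin-orbit scattering they cancel at zero energy and leave a quadratic soft gap. With it they add, and the density of states remains finite.

---

The gap of a conventional superconductor survives potential disorder because electrons are paired in time-reversed states [1]. When time reversal is broken at a rate $1/\tau_H$, the mean-field theory of Abrikosov and Gor'kov (AG) [2] reduces the gap to $E_g=\Delta(1-\zeta^{2/3})^{3/2}$, where $\zeta=1/(\tau_H\Delta)$. No symmetry protects this reduced gap. Beloborodov, Narozhny and Aleiner [3] showed that rare fluctuations fill it in a grain with level spacing $\delta_1$. For weak pair breaking they found the density of states (DoS)

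$$
\nu\propto\exp\left[-\frac{\pi\tau_H(\Delta-\epsilon)^2}{\delta_1}+\frac{5\pi}{4}\frac{\sqrt{\Delta^2-\epsilon^2}}{\delta_1}\right],\tag{1}
$$

with a prefactor linear in small $\epsilon$ and a further suppression at $\epsilon\lesssim\delta_1$.

Lamacraft and Simons [4] identified the tail with an instanton of the nonlinear sigma model. This gives the exponent for any $\zeta<1$. They also noted that magnetic impurities leave a nonzero DoS at $\epsilon=0$. The instanton method was developed further in Ref. [5]. Near $E_g$ the DoS is that of a random-matrix edge [6,7], which fixes the prefactor there. Exact results at all energies exist for gapless normal grains coupled to superconductors [8,9], where pairing enters the action quadratically. To our knowledge, neither the exact DoS of a grain with uniform $\Delta$ nor the prefactor away from the edge at finite $\zeta$ has been found. In this Letter we obtain both.

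We use the model of Ref. [3],

$$
\mathcal H=\begin{pmatrix}H^s+H^a&\Delta\\ \Delta&-H^s+H^a\end{pmatrix},\qquad
\langle|H^a_{ij}|^2\rangle=\frac{\delta_1}{2\pi\tau_H}.\tag{2}
$$

The independent Gaussian matrices $H^s$ and $H^a$ are even and odd under time reversal, and their dimension tends to infinity. If $H^s$ belongs to the orthogonal ensemble, $\mathcal H$ is in class C [10] and describes an orbital magnetic field. If $H^s$ belongs to the symplectic ensemble, $\mathcal H$ is in class D and describes a field or magnetic impurities in the presence of strong spin-orbit scattering. The level density of $H^s$ at the Fermi level is $1/\delta_1$, with Kramers partners counted separately. The model applies when all these energies lie well below the Thouless energy, and it treats $\Delta$ as given.

We measure energies in units of $\delta_1/2\pi$:

$$
x=\frac{2\pi\epsilon}{\delta_1},\qquad b=\frac{2\pi\Delta}{\delta_1},\qquad a=\frac{2\pi}{\tau_H\delta_1}=\zeta b,\qquad \kappa=\sqrt{b^2-x^2}.
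$$

The DoS $\nu=\frac12\langle{\rm Tr}\,\delta(\epsilon-\mathcal H)\rangle$ follows from

$$
Z(x',x)=\left\langle\frac{\det(\epsilon'-\mathcal H)}{\det(\epsilon-\mathcal H)}\right\rangle,\qquad
\nu\delta_1=-{\rm Im}\,\partial_{x'}Z(x',x+i0)\big|_{x'=x}.\tag{3}
$$

The spectrum is symmetric, so $Z$ is even in each argument. Also $Z(x,x)=1$.

It is useful first to revisit the optimal fluctuation of Ref. [3] in class C, for $a\to0$ and $0<x<b$. Two orbitals with energies $\xi_+\pm\xi_-$, coupled by a matrix element $iV$, produce a level at $x$ when

$$
|V|=b-x+\frac{\xi_-^2}{2x}+\frac{\xi_+^2}{2b}.
$$

Each remaining orbital $j$ lowers the required $|V|$ by $(b+x)(|H^a_{1j}|^2+|H^a_{2j}|^2)/[2(\xi_j^2+\kappa^2)]$. Averaging the weight $e^{-V^2/2a}$ over these two matrix elements gives a factor $1+\kappa^2/\xi_j^2$. The product over $j$ grows as $e^{\kappa}$. Keeping only two cumulants would give $e^{5\kappa/8}$, which is the factor in Eq. (1).

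Level repulsion gives the pair a density $|\xi_-|/24\pi$ and weights the other levels by $\prod_j\xi_j^2$. With this weight the product averages to $3(\kappa\cosh\kappa-\sinh\kappa)/\kappa^3$. Integration over $\xi_\pm$ then yields

$$
\nu\delta_1\approx\frac{a\,x\sqrt b}{2(b-x)^{3/2}}\,\frac{\kappa\cosh\kappa-\sinh\kappa}{\kappa^3}\,e^{-(b-x)^2/2a}.\tag{4}
$$

This estimate assumes the form of the fluctuation, and we use it only as a check.

The exact result, for ${\rm Im}\,x>0$ and all $a,b\ge0$, is

$$
Z=\frac1{16}\int d\mu\,dc\,\lambda^2d\lambda\,dt\int_0^{2\pi}\frac{d\phi\,d\varphi}{(2\pi)^2}\;\mathcal P\,e^{-\mu u+v-q/2}.\tag{5}
$$

With $s^2=1-c^2$ and $r^2=1-\lambda^2$, the ingredients are

$$
\begin{gathered}
u=w_oc+bs\cos\phi,\qquad v=w_p\lambda t+br\cos\varphi,\\
q=a(r^2-s^2),\qquad y=as^2,\qquad g=asr,\qquad \ell=ac\lambda,\\
j_1=w_os-bc\cos\phi,\qquad j_2=b\sin\phi,\qquad j_\pm=\sqrt{1-\mu^2}\,(j_1\pm ij_2),\\
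P=1+\mu u+v+a(c^2-r^2),\qquad R=P^2-\ell^2-j_+j_--1-a(3c^2-\lambda^2),
\end{gathered}\tag{6}
$$

and

$$
\begin{aligned}
\mathcal P&=R^2-(16+4q+2g^2)P^2+(32-4g^2)P-2g^2\ell^2+(g^2-2y)(j_+^2+j_-^2)+\Gamma,\\
\Gamma&=8+16q+2q^2+4y^2+2g^2(3+q-2y)+g^4.
\end{aligned}\tag{7}
$$

The two classes differ as follows.

| Class | Domain | $w_o$ | $w_p$ | Parameters in Eq. (6) |
|---|---|---|---|---|
| C | $\mu,c\ge1$; $\ 0\le\lambda\le1$; $\ -1\le t\le1$ | $-ix$ | $-ix'$ | $a,\ b$ |
| D | $0\le\mu\le1$; $\ -1\le c\le1$; $\ \lambda,t\ge1$ | $ix'$ | $ix$ | $-a,\ -b$ |

Equation (5) is our main result. Since $\mathcal P$ is a polynomial, the $t$ integral is elementary and the angular integrals are Bessel functions. Thus $Z$ is a finite sum of products of a single and a double integral.

To state its consequence for the tail, let $0<\zeta<1$ and $|\epsilon|<E_g$. The AG equation

$$
x=b\tanh\psi-a\sinh\psi\tag{8}
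$$

then has three real roots. Let $\psi_0$ be the middle one and $\psi_1$ the largest. Define

$$
s_i=\cosh\psi_i,\qquad k_i=b/s_i,\qquad h_i=k_i-as_i^2,\qquad u_i=k_i+a\sinh^2\psi_i ,
$$

so that $h_0>0>h_1$, and

$$
\mathcal E_\pm=\big[k_0+k_1-a\pm a\cosh(\psi_1+\psi_0)\big]\big[k_0+k_1-a\pm a\cosh(\psi_1-\psi_0)\big].
$$

The instanton action [4] is $S=f(\psi_1)-f(\psi_0)$, where $f=b\cosh\psi-x\sinh\psi-\frac a2\cosh^2\psi$. For $b\to\infty$ at fixed $\zeta$ we find

$$
\nu\delta_1=[\Phi(x)+\Phi(-x)]\,[1+O(1/b)],\tag{9}
$$

$$
\Phi(x)=\frac{s_1+s_0}{s_1-s_0}\,\frac{\mathcal E_+\,e^{-S}}{16\sqrt{k_0k_1h_0|h_1|}}\times
\begin{cases}\sinh\psi_0/u_1,&\text{class C},\\ \sinh\psi_1/u_0,&\text{class D}.\end{cases}\tag{10}
$$

The error is uniform on every closed subinterval of $(-E_g,E_g)$, scaled with $\Delta$, including the neighborhood of $\epsilon=0$.

The derivation has three steps: (i) we choose coordinates for the sigma model that produce no boundary terms; (ii) we integrate out all Grassmann variables; (iii) we isolate ${\rm Im}\,Z$ as a contour integral and evaluate it.

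*Sigma model* — Our starting point is the standard representation of Eq. (3) by Efetov's zero-dimensional sigma model [11], with the symmetry-breaking term of Ref. [12] and the pairing term of Ref. [4]. It is exact in the limit of infinite matrix dimension. For class C,

$$
Z=\int DQ\,e^{-\mathcal S},\qquad
\mathcal S=\tfrac14{\rm str}\,[(w\rho_3+b\rho_1)Q]+\tfrac a{16}\,{\rm str}\,(\sigma_3\rho_3Q)^2 .\tag{11}
$$

The $8\times8$ supermatrix $Q$ has two diagonal blocks, $o$ and $p$, with ${\rm str}={\rm tr}_o-{\rm tr}_p$ and $w={\rm diag}(w_o,w_p)$. Two sets of Pauli matrices, $\sigma$ and $\rho$, act in each block. We have $Q^2=1$, and $Q$ is self-adjoint with respect to the bilinear form that equals $\sigma_1$ in block $o$ and $i\sigma_2$ in block $p$.

Other conventions (see, e.g., Ref. [9]) differ by a similarity transformation. What matters is that the energy and pairing matrices are self-adjoint, the symmetry-breaking matrix is anti-self-adjoint, and the pairing matrix anticommutes with the other two, which commute.

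In class C, block $o$ is bosonic and noncompact, while block $p$ is fermionic and compact. In the symplectic ensemble these roles are exchanged [11], which reverses the sign of $\mathcal S$ and explains the second row of the table. The algebra below is common to both classes.

When the Grassmann variables vanish,

$$
Q_o=(\mathbf m\cdot\mathbf M)(\mathbf n\cdot\mathbf N),\qquad
\mathbf M=(\sigma_1\rho_2,\sigma_2\rho_2,\sigma_3),\qquad \mathbf N=(\sigma_3\rho_1,\rho_2,\sigma_3\rho_3).
$$

Here $\mathbf M$ and $\mathbf N$ are mutually commuting Pauli triples. The unit vectors have $m_3=\mu$ and $\mathbf n=(s\cos\phi,s\sin\phi,c)$, and $(\mathbf m,\mathbf n)$ is identified with $(-\mathbf m,-\mathbf n)$.

The block $Q_p$ is a unit vector along the five anticommuting matrices $\sigma_1\rho_2,\ \sigma_2\rho_2,\ \rho_3,\ \rho_1,\ \sigma_3\rho_2$. Its first three components have length $\lambda$, the third equals $\lambda t$, and the last two are $r\cos\varphi$ and $r\sin\varphi$. The invariant measure on these two manifolds is the measure in Eq. (5), and their action is $\mathcal S_0=\mu u-v+q/2$.

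Write this configuration as $U\rho_3U^{-1}$. The even rotation $U$ can be chosen so that in the rotated frame $\sigma_3\rho_3$ becomes

$$
\sigma_3(c\rho_3+s\rho_1)\ \ \text{in block }o,\qquad \sigma_3(\lambda\rho_3+r\rho_1)\ \ \text{in block }p.\tag{12}
$$

In the same frame, the part of $w\rho_3+b\rho_1$ that commutes with $\rho_3$ is

$$
\mu u\rho_3+\sqrt{1-\mu^2}\,(j_1\sigma_1\rho_3+j_2\sigma_2)\ \ \text{in block }o,\qquad v\rho_3\ \ \text{in block }p.\tag{13}
$$

We introduce the Grassmann variables by a separate, purely odd rotation, in the spirit of Ref. [13]. Let

$$
\eta=\begin{pmatrix}\eta_1&\eta_2\\ \eta_3&\eta_4\end{pmatrix},\qquad
\bar\eta=\begin{pmatrix}-\eta_4&-\eta_2\\ \eta_3&\eta_1\end{pmatrix},
$$

$$
A=\eta_1\eta_4+\eta_3\eta_2,\quad B=\eta_1\eta_4-\eta_3\eta_2,\quad B_+=\eta_1\eta_2,\quad B_-=\eta_3\eta_4,\quad E=\eta_1\eta_4\eta_3\eta_2 .
$$

The only nonzero products of these bilinears are $A^2=2E$, $B^2=-2E$ and $B_+B_-=-E$. Furthermore $\bar\eta\eta=A$, and

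$$
\Xi\equiv1-2\eta\bar\eta=1+2A+4\begin{pmatrix}0&B_+\\ B_-&0\end{pmatrix}.
$$

Define

$$
Q_\eta=\begin{pmatrix}\Xi&2\sqrt{1-A}\,\eta\\ 2\sqrt{1-A}\,\bar\eta&2A-1\end{pmatrix}
=V\begin{pmatrix}1&0\\0&-1\end{pmatrix}V^{-1},\qquad
V=\begin{pmatrix}\sqrt{1-\eta\bar\eta}&-\eta\\ \bar\eta&\sqrt{1-A}\end{pmatrix}.
$$

Label subspaces by their block and their eigenvalue of $\rho_3$. We set $U^{-1}QU=Q_\eta$ on $(o+,p-)$ and $U^{-1}QU=-Q_{-\eta'}$ on $(o-,p+)$, where $\eta'$ is a second set of four variables. Primes denote quantities built from $\eta'$.

These coordinates are regular everywhere, because a different choice of $U$ only transforms $\eta$ and $\eta'$ linearly, with unit determinant. The integrand decays exponentially for ${\rm Im}\,x>0$. Hence no boundary (Efetov–Wegner) terms arise.

*Grassmann integration* — The measure is the Berezinian of the coset part of the Maurer–Cartan form. It factorizes. The coset components $X_o,X_p$ of $U^{-1}dU$ feed only the even directions, and everything else feeds only the odd ones.

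Up to the sign of $\eta'$, the even map is

$$
X_o\mapsto\sqrt{1-\eta\bar\eta}\,X_o\sqrt{1-\eta'\bar\eta'}+\eta X_p\bar\eta',\qquad
X_p\mapsto\sqrt{(1-A)(1-A')}\,X_p+\bar\eta X_o\eta' .
$$

Eliminating $X_p$ gives its determinant,

$$
(1-A)^2(1-A')^2\,\frac{\det(1-\eta\bar\eta\otimes1-1\otimes\eta'\bar\eta')}{\det(1-\eta\bar\eta)\det(1-\eta'\bar\eta')}
=\frac{(1-A-A')^4}{(1-A)^4(1-A')^4},
$$

where we used ${\rm tr}(\eta\bar\eta)^n=-2A^n$ for $n\ge1$.

The odd form is $\sqrt{1-\eta\bar\eta}\,d\eta-\eta\,d\sqrt{1-A}$. Its Berezinian is $1-A$: the first term contributes $(1-A)^2$, and the rank-one second term contributes $(1-A)^{-1}$. The same holds for $\eta'$. Altogether,

$$
\mathcal J=\frac{(1-A-A')^4}{(1-A)^3(1-A')^3}=e^{-A-A'-E-E'}\big[1-4AA'(1+A+A')+8EE'\big].\tag{14}
$$

To evaluate the action, define

$$
W=B_+B_-'+B_-B_+',\qquad F=\eta_1\eta_4'+\eta_1'\eta_4-\eta_3\eta_2'-\eta_3'\eta_2 .
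$$

The required traces are

$$
\begin{gathered}
{\rm tr}(\sigma_3\Xi)^2=2+8A+48E,\qquad {\rm tr}\,\sigma_3\Xi\sigma_3\Xi'=2(1+2A)(1+2A')-16W,\\
{\rm tr}\,\sigma_3\eta\sigma_3\bar\eta=-2B,\qquad {\rm tr}\,\sigma_3\eta\sigma_3\bar\eta'=-F .
\end{gathered}
$$

Substituting Eqs. (12) and (13) into Eq. (11) gives

$$
\begin{aligned}
\mathcal S-\mathcal S_0={}&(P-1)(A+A')+\ell(B+B')+j_+(B_++B_-')+j_-(B_-+B_+')\\
&+a(3c^2-\lambda^2)(E+E')+qAA'+2yW-g\sqrt{(1-A)(1-A')}\,F .
\end{aligned}\tag{15}
$$

Only even powers of $F$ contribute. We have $F^4=24EE'$ and $F^2=-AA'-BB'+2W$, up to terms containing $\eta_1\eta_3$ or $\eta_2\eta_4$, which have no partner in the rest of the integrand. The factors of $\mathcal Je^{-\mathcal S}$ that couple $\eta$ to $\eta'$ therefore multiply to

$$
1-\Big(4+q+\frac{g^2}2\Big)AA'-\frac{g^2}2BB'+(g^2-2y)W+\Big(\frac{g^2}2-4\Big)AA'(A+A')+\Gamma EE' .\tag{16}
$$

The remaining weight for $\eta$ is

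$$
\exp\big[-PA-\ell B-j_+B_+-j_-B_--(1+3ac^2-a\lambda^2)E\big].
$$

With $\int E\,d\eta=1$, it integrates $1,\ A,\ B,\ B_\pm,\ E$ to $R,\ -2P,\ 2\ell,\ j_\mp,\ 1$, respectively. For $\eta'$ the roles of $j_+$ and $j_-$ are exchanged. Applying these rules to Eq. (16) gives Eq. (7).

The constant in Eq. (5) is fixed by $Z=1$ at $a=b=0$ and $x'=x=i\omega$, $\omega\to\infty$. There $\mathcal P\simeq16\omega^4$, and the integrals supply $\omega^{-4}$. This completes the derivation of Eq. (5).

*Saddle points* — From here on, $a$ and $b$ have their physical signs in both classes. Let $x$ and $x'$ be real, with $|x|<b$.

In class C the bosonic exponent is $-\mu u+as^2/2$, with $u=-ixc+bs\cos\phi$. In class D we first integrate over $t$, which gives $i/(x\lambda)$ times a polynomial with the same leading terms as $\mathcal P$. After renaming $(\lambda,\varphi)$ as $(c,\phi)$, the bosonic exponent is that of class C at $\mu=1$.

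In both cases the prefactor is a polynomial in $c$ and $s\cos\phi$. For class C this follows from $j_1^2+j_2^2=w_o^2+b^2-u^2$ and $sj_1=w_o-cu$, since $g^2-2y$ contains a factor $s^2$.

The integrand is invariant under $(x,c)\to(-x,-c)$, and $Z(x',x-i0)=Z(x',-x+i0)$. Hence $2i\,{\rm Im}\,Z$ is the integral over $c>1$ minus the integral over $c<-1$. The identity $i\pi J_0(z)=K_0(-iz)-K_0(iz)$ and its derivatives imply

$$
\Big(\int_1^\infty-\int_{-\infty}^{-1}\Big)dc\int_0^{2\pi}\frac{d\phi}{2\pi}
=\frac1{2\pi i}\Big(\int_{\mathbb R+i0}-\int_{\mathbb R-i0}\Big)dc\int_{-\infty}^\infty d\chi ,
$$

where on the right $\cos\phi=\cosh\chi$ and ${\rm Re}\,s>0$. Consequently

$$
{\rm Im}\,Z=Y(x',x)-Y(x',-x),\tag{17}
$$

where $Y$ is given by Eq. (5) with the bosonic $(c,\phi)$ integral replaced by $(4\pi)^{-1}\int_{\mathbb R-i0}dc\int d\chi$. The contour can be pushed into the lower half-plane. There ${\rm Re}\,u\ge(b-|x|)\,{\rm Re}\,s$ and ${\rm Re}\,s\ge|{\rm Im}\,c|$, so all integrals converge exponentially.

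Equation (17) is exact. In class C it shows that ${\rm Im}\,Z$ is smooth near $x=0$, odd in $x$ and even in $x'$. Therefore $\nu=O(\epsilon^2)$ for all $a,b>0$.

Now let $\zeta<1$ and $|\epsilon|<E_g$. Put $c=\sin(\vartheta-i\psi)$ and choose the contour

$$
a\cos\vartheta=\frac b{\cosh\psi}-\frac x{\sinh\psi},\qquad \psi\ge\psi_1,\qquad |\vartheta|<\frac\pi2 .
$$

On this contour $|{\rm Im}\,c|\ge\sinh\psi_1$, and the function $-ixc+bs-as^2/2$ is real. The function has four stationary points, since Eq. (8) is quartic in $e^\psi$. Three are the real roots and the fourth has $\vartheta=\pi$. Thus the contour meets only $\psi_1$, and the function increases monotonically from $f(\psi_1)$ in both directions. Increasing $\mu$ or $|\chi|$ increases the real part of the action further. The bosonic integral is therefore dominated by the single point $\psi=\psi_1$, $\chi=0$, $\mu=1$.

The fermionic integrand is entire in the unit vector $Q_p$ (class C) or $\mathbf n$ (class D). We may therefore rotate this vector by the imaginary angle $i\psi_0(x')$ in the plane of its energy and pairing components. Let $z\in[-1,1]$ be its real coordinate along the rotated pairing axis. The real part of the exponent is then at most

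$$
u_0|z|-\frac a2z^2\cosh2\psi_0+\frac a2\sinh^2\psi_0 .
$$

This bound increases with $|z|$, because $u_0-a\cosh2\psi_0=h_0>0$. Its largest value, $f(\psi_0)$, is attained by the exponent only at $z=1$ (with $\mu=1$ in class D), and this maximum is nondegenerate.

*Pre-exponential factor* — Laplace's method now gives the full asymptotic expansion

$$
Y\sim e^{f(\psi_0;x')-f(\psi_1;x)}\sum_{n\ge0}b^{-n}\,Y_n(x'/b,\,x/b).\tag{18}
$$

The coefficients are even in $x'$ and real-analytic, apart from the explicit factor $1/x$ in class D. The expansion may be differentiated, since derivatives only insert polynomials into the integrand.

For $x>0$ the second term of Eq. (17) is exponentially smaller than the first, because $dS/dx=\sinh\psi_0-\sinh\psi_1<0$. Since ${\rm Im}\,Z(x,x)=0$, every $Y_n$ must vanish at $x'=x>0$. By analyticity it vanishes for all $x'=\pm x$. The leading DoS is therefore obtained by differentiating $Y_0$ alone.

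At $\mu=1$ the terms of highest degree in $\mathcal P$ are $\prod(P\pm\ell\pm g)$, the product running over all four sign choices. At the saddle point, up to signs,

$$
P\simeq k_0+k_1-a,\qquad \ell=a\sinh\psi_0\sinh\psi_1,\qquad g=as_0s_1,
$$

so that $\mathcal P\simeq\mathcal E_+\mathcal E_-$. Here $\psi_1$ solves Eq. (8) at $x$, and $\psi_0$ solves it at $x'$. Subtracting and adding these two equations gives

$$
k_0+k_1-a-a\cosh(\psi_1\pm\psi_0)=(x\mp x')\,\frac{\cosh[(\psi_1\pm\psi_0)/2]}{\sinh[(\psi_1\mp\psi_0)/2]},
$$

and hence

$$
\mathcal E_-=(x^2-x'^2)\,\frac{s_1+s_0}{s_1-s_0}.\tag{19}
$$

The Gaussian integral over $(c,\chi)$, including the factor $1/4\pi$, equals $1/(2\sqrt{k_1|h_1|})$. The corresponding two fermionic directions give $1/\sqrt{k_0h_0}$. The $\mu$ and $t$ integrals, together with the factor $\lambda^2$, give $\sinh\psi_0/(x'u_1)$ in class C and $\sinh\psi_1/(xu_0)$ in class D.

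Multiplying these factors by $\mathcal E_+\mathcal E_-/16$ and applying $-\partial_{x'}$ at $x'=x$ gives $\Phi(x)$ of Eq. (10). The second term of Eq. (17) gives $\Phi(-x)$.

It remains to check uniformity at $x\to0$. In class C each order of the expansion, and also the remainder, is odd in $x$ and even in $x'$ after the subtraction in Eq. (17). Each thus contributes $O(x^2)$ to $\nu$, like the leading term, with its own power of $1/b$. In class D, evenness in $x'$ cancels the factor $1/x$, and the two leading terms are positive. This establishes Eq. (9).

*Limiting cases* — At $x=0$ we have $s_0=1$, $s_1=1/\zeta$ and $\mathcal E_+=4b^2$. For $|x|\ll\sqrt b$, Eq. (9) becomes

$$
\nu\delta_1\simeq e^{-b(1-\zeta)^2/2\zeta}\times
\begin{cases}
\dfrac{\zeta\sqrt{1+\zeta}}{2b^2(1-\zeta)^3}\;x\sinh\dfrac{x}{x_0},&\text{class C},\\[3mm]
\dfrac{1+\zeta}{2b\,\zeta(1-\zeta)^{3/2}}\;\cosh\dfrac{x}{x_0},&\text{class D},
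\end{cases}\tag{20}
$$

where $x_0=\zeta/\sqrt{1-\zeta^2}$.

The powers $\epsilon^2$ and $\epsilon^0$ are those expected from symmetry [10], and Eq. (20) supplies their coefficients. In class C the quadratic law ends at $\epsilon\sim x_0\delta_1/2\pi$, which is far below $\delta_1$ for weak pair breaking. In class D the suppression by $(\epsilon/\delta_1)^4$ proposed in Ref. [3] is absent. The reason is that a single Kramers doublet can produce the rare level, so repulsion between two orbitals plays no role.

For $\zeta\to0$ we have $S=(b-x)^2/2a-\kappa+O(a)$, and

$$
\Phi_{\rm C}\simeq\frac{a\,x\sqrt b}{4\kappa^2(b-x)^{3/2}}\,e^{-S},\qquad
\Phi_{\rm D}\simeq\frac{\sqrt b\,(b-x)^{3/2}}{4a\kappa^2}\,e^{-S}.\tag{21}
$$

The first expression agrees with the independent estimate (4) at $\kappa\gg1$, including the numerical factor. It replaces the prefactor of Ref. [3]. It also shows that the coefficient $5\pi/4$ in Eq. (1) should be $2\pi$, as is implicit in the action of Ref. [4].

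As $\epsilon\to E_g$, Eq. (10) gives $2\nu\simeq e^{-S}/[8\pi(E_g-\epsilon)]$ in both classes. This is the known tail of the level density at a unitary random-matrix edge [6,7].

The lower-order terms of $\mathcal P$ can be tested separately. The function $Z(0,x)$ is bounded for imaginary $x$, so the pole produced by the $t$ integral in class D must have zero residue. Take $b=0$, restore the reversed sign of $a$, and put $X=ac^2$. The residue is then proportional to

$$
\int_{-1}^1dc\,e^{-X/2}\big[\Pi_2-(a+3)\Pi_1+(3a-16)\Pi_0\big],
$$

where $\Pi_n=X^{n+2}-(a+2n+3)X^{n+1}+(2n+1)aX^n$. Each term vanishes, because $\Pi_ne^{-X/2}=a\,\partial_c[c(1-c^2)X^ne^{-X/2}]$.

In summary, Eq. (5) gives the average DoS of the random-matrix model of a superconducting grain at all energies, in the gapped and gapless phases and at any level spacing. Equation (9) gives the subgap tail with its prefactor for every $0<\zeta<1$. It is not uniform as $\epsilon\to E_g$ or $\zeta\to1$, where Eq. (5) should be used instead. Magnetic impurities without spin-orbit scattering require a larger sigma model and are not covered by this solution.

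---

[1] P. W. Anderson, J. Phys. Chem. Solids **11**, 26 (1959).

[2] A. A. Abrikosov and L. P. Gor'kov, Sov. Phys. JETP **12**, 1243 (1961).

[3] I. S. Beloborodov, B. N. Narozhny, and I. L. Aleiner, Phys. Rev. Lett. **85**, 816 (2000); cond-mat/9912216.

[4] A. Lamacraft and B. D. Simons, Phys. Rev. Lett. **85**, 4783 (2000); Phys. Rev. B **64**, 014514 (2001).

[5] J. S. Meyer and B. D. Simons, Phys. Rev. B **64**, 134516 (2001); M. A. Skvortsov and M. V. Feigel'man, arXiv:1305.6300; Ya. V. Fominov and M. A. Skvortsov, arXiv:1512.07545.

[6] M. G. Vavilov, P. W. Brouwer, V. Ambegaokar, and C. W. J. Beenakker, Phys. Rev. Lett. **86**, 874 (2001).

[7] P. M. Ostrovsky, M. A. Skvortsov, and M. V. Feigel'man, Phys. Rev. Lett. **87**, 027002 (2001); cond-mat/0202524.

[8] K. M. Frahm, P. W. Brouwer, J. A. Melsen, and C. W. J. Beenakker, Phys. Rev. Lett. **76**, 2981 (1996).

[9] V. A. Koziy and M. A. Skvortsov, arXiv:1106.3863.

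[10] A. Altland and M. R. Zirnbauer, Phys. Rev. B **55**, 1142 (1997).

[11] K. B. Efetov, *Supersymmetry in Disorder and Chaos* (Cambridge University Press, 1997).

[12] A. Altland, S. Iida, and K. B. Efetov, J. Phys. A **26**, 3545 (1993).

[13] D. A. Ivanov, J. Math. Phys. **43**, 126 (2002); cond-mat/0103137.
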